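\documentclass[12pt]{article}
\usepackage{times}
\usepackage[a4paper,text={140mm,210mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Zar}{\mathfrak{Z}}
\newcommand{\Et}{\mathfrak{E}}
\newcommand{\An}{\mathfrak{A}}
\newcommand{\Ets}{\mathfrak{E}^{\mathrm{sm}}}
\newcommand{\Ans}{\mathfrak{A}^{\mathrm{sm}}}
\newcommand{\Dif}{\mathfrak{D}}
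\newcommand{\dist}{\operatorname{dist}}

\title{\bf Levels in geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Nous montrons que tout niveau de rang fini des gros topos de Zariski, \'etale et analytique provient d'une classe de singularit\'es. Pour les vari\'et\'es complexes lisses, les niveaux sont exactement les dimensions classiques. Dans ce cas, comme dans le cas diff\'erentiable, nous calculons l'Aufhebung de chaque niveau.

{\bf Abstract.} We show that every level of finite rank of the gros Zariski, \'etale and analytic toposes comes from a class of singularities. It follows that the levels of the topos of sheaves on complex manifolds, or of \'etale sheaves on smooth varieties, are exactly the classical dimensions. In these two toposes, and in that of sheaves on differentiable manifolds, we calculate the Aufhebung of every level. The Aufhebung of the level of curves is not the level of surfaces but the whole topos.
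\end{quote}

\section{Introduction}

In the theory proposed by Lawvere in Section~II of \cite{Lawvere91}, a dimension is a {\em level}, that is, an essential subtopos of a topos of spaces. He states the programme as follows:

\begin{quotation}
The basic idea is simply to identify dimensions with levels and then try to determine what the general dimensions are in particular examples.
\end{quotation}

The theory comes with a successor operation, the {\em Aufhebung}, which is meant to produce dimension one from dimension zero, and dimension two from dimension one. Its calculation is the subject of the fourth problem in \cite{Lawvere09}.

Levels and their Aufhebungen have been determined in several combinatorial presheaf toposes, such as simplicial, cubical and symmetric simplicial sets \cite{KL,KRRZ,HKM}; see also \cite{Menni19}. Much less is known about the toposes of algebraic, analytic and differential geometry that motivated the theory. The closest work is that of Marmolejo and Menni \cite{MM}, who define an infinitesimal level~$\epsilon$ and identify it in the complex Gaeta and Zariski toposes. We know of no earlier classification of the levels of a geometric topos of this kind. Here we prove the following results.

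\begin{enumerate}
\item In the Zariski, \'etale and analytic toposes over $\CC$, the levels of finite rank correspond to the classes of singularities of bounded embedding dimension that are open and closed under retracts (Theorem~\ref{ThmRigid}).
\item The levels of the topos of sheaves on complex manifolds are exactly the classical dimensions $-\infty<0<1<\dots<\infty$. The same holds for \'etale sheaves on smooth varieties (Theorem~\ref{ThmChain}).
\item Every non-degenerate level of the \'etale topos lies between `$n$' and `$n+\epsilon$' for a unique $n\leq\infty$. Krull dimension can therefore be defined from level~$\epsilon$ (Theorem~\ref{ThmKrull} and Corollary~\ref{CorKrull}).
\item In the two toposes of item 2, and in the topos of sheaves on differentiable manifolds, the Aufhebung sends $-\infty$ to $0$, sends $0$ to $1$, and sends every other level to the whole topos (Theorem~\ref{ThmAufhebung}).
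\end{enumerate}

Section~\ref{SecIdeals} describes levels by idempotent ideals of map germs, extending a theorem of Kelly and Lawvere on presheaves. Section~\ref{SecAlgebra} contains the main algebraic argument. It is applied in Section~\ref{SecRigid}, where we also show that item~1 fails in infinite rank and fails in differential geometry. Items~2 and~3 are proved in Section~\ref{SecDimension}, and item~4 in Sections~\ref{SecComplex} and~\ref{SecAufhebung}.

\begin{remark}
Item~1 says that certain idempotent ideals are generated by identities. For presheaves on a finite category this is classical (C2.2.21 in \cite{elephant}), and \cite{Menni24,Marques} give wider criteria. These results concern presheaf toposes all of whose subtoposes come from subcategories. The analogous question for module categories is treated in \cite{Stovicek}. From that subject we borrow the device of factoring a map along a dense linear order, as in the factorizable systems of \cite{Prest}.
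\end{remark}

\section{Levels and ideals of germs}
\label{SecIdeals}

A level $l:\calE_l\to\calE$ is given by adjoints $l_!\dashv l^*\dashv l_*$ with $l_!$ and $l_*$ fully faithful. Levels are ordered as subtoposes. Objects in the image of $l_!$ are called {\em $l$-skeletal}, and they are closed under colimits. Objects in the image of $l_*$ are the {\em $l$-sheaves}. A mono is {\em $l$-dense} if $l^*$ inverts it. A level $l'\geq l$ is {\em way-above} $l$ if all $l$-skeletal objects are $l'$-sheaves. The least such $l'$, if there is one, is the {\em Aufhebung} of $l$.

An {\em ideal} of a category is a class of maps closed under composition with arbitrary maps on both sides. It is {\em idempotent} if each member is a composite of two members. By Theorem~4.4 in \cite{KL}, the levels of a presheaf topos correspond to the idempotent ideals $\calI$ of the site. A subpresheaf $P\subseteq Q$ is then dense exactly when it contains every $a\cdot g$ with $a$ in $Q$ and $g$ in $\calI$.

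From now on $\calE$ is the topos of sheaves on one of the following sites $\calC$.
\begin{center}
\begin{tabular}{lll}
Topos & Objects of $\calC$ & Local isomorphisms\\ \hline
$\Zar$ & separated $\CC$-schemes of finite type & open embeddings\\
$\Et$ & separated $\CC$-schemes of finite type & \'etale maps\\
$\Ets$ & the smooth ones among these & \'etale maps\\
$\An$ & complex analytic spaces & open embeddings\\
$\Ans$ & complex manifolds & open embeddings\\
$\Dif$ & $C^\infty$-manifolds & open embeddings
\end{tabular}
\end{center}
Analytic spaces and manifolds are Hausdorff and second countable. We call the first five toposes {\em complex}. By the Comparison Lemma, $\Zar$ is the Zariski topos of \cite{MM}.

Objects of $\calC$ will be called {\em models}, and $R$ denotes the line. A {\em point} of a model $X$ is a map $1\to X$. In the algebraic cases the set of points carries the Zariski topology. In all cases, a family of local isomorphisms covers if and only if it is jointly surjective on points.

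A {\em germ} is a pointed model $\xi=(X,x)$. A {\em neighbourhood} of $\xi$ is a local isomorphism $U\to X$ together with a point over $x$. The {\em stalk} $F_\xi$ of a sheaf $F$ is the colimit of the sets $F(U)$ over the neighbourhoods. A {\em map germ} $\xi\to(Y,y)$ is an element of $Y_\xi$ with value $y$. Germs and map germs form a category $\calG$, in which neighbourhoods become isomorphisms. Taking stalks gives a functor
\[ \calE\to\widehat{\calG} \]
that is conservative and preserves colimits and finite limits.

\begin{definition}
An ideal $\calI$ of $\calG$ is {\em open} if, for every map of models $f:X\to Y$, the points at which the germ of $f$ lies in $\calI$ form an open subset of $X$.
\end{definition}

A factorization of map germs extends to suitable neighbourhoods. So, for any family of maps of models, the ideal generated by all their germs is open.

\begin{proposition}\label{PropIdeals}
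The poset of levels of $\calE$ is isomorphic to the poset of open idempotent ideals of $\calG$. If $l$ corresponds to $\calI$, then every $F$ in $\calE$ has a least $l$-dense subobject $\sigma F$, and
\begin{equation}\label{EqSigma}
(\sigma F)_\xi=\{a\cdot g\mid g:\xi\to\eta\text{ in }\calI,\ a\in F_\eta\}.
\end{equation}
\end{proposition}

\begin{proof}
Given a level $l$, let $\sigma F$ be the image of the counit $l_!l^*F\to F$. The counit is natural and is inverted by $l^*$, so a subobject is dense if and only if it contains $\sigma F$. Dense monos compose, so $\sigma\sigma F=\sigma F$. As $l_!l^*$ preserves colimits, the functor $\sigma$ preserves jointly epic families.

Let $\calI$ consist of the map germs $g:\xi\to(Y,y)$ that lie in $(\sigma Y)_\xi$. Take such a $g$ and an element $a\in F_{(Y,y)}$. Represent $a$ on a neighbourhood $(V,v)$ in which $v$ is the only point over $y$. Since $V$ and $Y\setminus\{y\}$ cover $Y$, the map germ $g$ lifts to $(\sigma V)_\xi$, and the lift has value $v$. Hence $a\cdot g\in(\sigma F)_\xi$. The other inclusion in \eqref{EqSigma} holds because the maps from models to $F$ are jointly epic.

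Formula \eqref{EqSigma} with $F=Y$ shows that $\calI$ is an ideal, and with $F=\sigma Y$ that it is idempotent. It is open because $\sigma Y$ is a subsheaf of $Y$. Subtoposes are compared by their dense monos, so \eqref{EqSigma} also shows that $l\mapsto\calI$ preserves and reflects order.

Conversely, let $\calI$ be an open idempotent ideal. Compose the corresponding level of $\widehat\calG$ with the geometric morphism $\widehat\calG\to\calE$ given by stalks, and let the subtopos $l$ be the image of the composite. A subobject of $F$ is $l$-dense if and only if its stalks contain the right-hand side of \eqref{EqSigma}. Let $\sigma F$ be the subsheaf of those sections whose germs all have that form. Since $\calI$ is open, \eqref{EqSigma} holds, and so $\sigma F$ is the least dense subobject. Looking at stalks we see that
\begin{equation}\label{EqLocal}
\sigma U=U\times_X\sigma X\quad\text{for every local isomorphism }U\to X.
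\end{equation}

It remains to show that $l$ is essential. Let $W$ be the class of maps inverted by $l^*$. We claim:
\begin{itemize}
\item[$(*)$] if $w:F\to G$ is an epi in $W$ and $X$ is a model, then the restriction to $\sigma X$ of any map $X\to G$ lifts along $w$.
\end{itemize}
Indeed, there are lifts on the members $U_i$ of a cover of $X$. On $U_i\times_XU_j$ two of these lifts have a dense equalizer, so they agree on $\sigma(U_i\times_XU_j)$. By \eqref{EqLocal} they glue to a map $\sigma X\to F$.

A product of dense monos is dense, because each projection sends $\sigma(\prod G_i)$ into $\sigma G_i$. A product of epis in $W$ has dense image by $(*)$, and the diagonal of its kernel pair is a product of dense monos, so this product is in $W$. Every map in $W$ is an epi in $W$ followed by a dense mono. Hence $W$ is closed under products. Applied to units $F_i\to l_*l^*F_i$, this says that $l^*$ preserves products. So $l^*$ preserves all limits and has a left adjoint by the Adjoint Functor Theorem.
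\end{proof}

\begin{lemma}\label{LemSkeletal}
Let $l$ be a level with ideal $\calI$.
\begin{enumerate}
\item A model $X$ is $l$-skeletal if and only if $\calI$ contains the identity of every germ $(X,x)$.
\item An object $E$ is an $l$-sheaf if and only if, for every model $X$, each map $\sigma X\to E$ extends uniquely to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The condition says that $\sigma X=X$, which is clearly necessary. If it holds, then the counit $l_!l^*X\to X$ is an epi in $W$, and it splits by $(*)$. So $X$ is a retract of a skeletal object, and hence skeletal.

2. The condition is necessary. If it holds, then maps from any object $A$ to $E$ are determined on $\sigma A$, since $A$ is covered by models. If $A\subseteq X$ is dense then $\sigma A=\sigma X$, and it follows that each map $A\to E$ extends uniquely to~$X$.
\end{proof}

\begin{definition}
A class $\calK$ of germs is {\em admissible} if it is closed under retracts in $\calG$ and, for each model $X$, the set $\{x\mid (X,x)\in\calK\}$ is open. We then write $\calC_\calK$ for the full subcategory of models whose germs all lie in $\calK$. The map germs that factor through an object of $\calK$ form an open idempotent ideal. The levels obtained in this way are called {\em rigid}.
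\end{definition}

The word is adapted from C2.2.18 in \cite{elephant}. For any level, the germs whose identities lie in its ideal form an admissible class. For the rigid level determined by $\calK$, this class is $\calK$ again.

\begin{lemma}\label{LemRigid}
The rigid level determined by $\calK$ is equivalent to the topos of sheaves on $\calC_\calK$. Its skeletal objects are the colimits of models in $\calC_\calK$.
\end{lemma}

\begin{proof}
These models are skeletal by Lemma~\ref{LemSkeletal}. So $l^*$ is fully faithful on them, and it preserves and reflects jointly epic families among them. By \eqref{EqSigma} they cover every $\sigma F$, so their images generate $\calE_l$. The first claim follows from the Comparison Lemma. The second follows because $l_!$ preserves colimits.
\end{proof}

A retract of a non-singular germ is non-singular, since formal smoothness passes to retracts. So the non-singular germs of dimension at most $n$ determine a rigid level, denoted by $[n]$. We allow $n=\infty$, and we write $[-\infty]$ for the degenerate level, whose ideal is empty. A non-empty ideal contains the identity of the one-point germ, so every non-degenerate level is above $[0]$.

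\section{Infinitely factorizable maps of local algebras}
\label{SecAlgebra}

For $\Zar$, $\Et$ and $\An$, the category $\calG$ is dual to a category of Noetherian local $\CC$-algebras with residue field $\CC$. Its objects are, respectively, the local rings of schemes of finite type at closed points, their henselizations, and the analytic algebras. Fix one of these three categories and call its objects {\em local algebras}. A non-zero quotient of a local algebra is again a local algebra. The {\em rank} of a homomorphism is the rank of the induced linear map between the spaces $\mm/\mm^2$.

\begin{definition}
An {\em arc} consists of a non-empty open interval $T$ of dyadic rationals, local algebras $(A_q,\mm_q)$ for $q\in T$, and homomorphisms $f_{pq}:A_p\to A_q$ for $p<q$, such that $f_{sq}f_{ps}=f_{pq}$ for $p<s<q$. It is {\em bounded} if the ranks of the $f_{pq}$ are bounded. To {\em shrink} an arc is to restrict it to a non-empty open subinterval.
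\end{definition}

An increasing family of ideals in a Noetherian ring, indexed by $T$, has a largest member. It therefore becomes constant after shrinking.

We first show that, formally, part of a bounded arc passes through a common retract.

\begin{lemma}\label{LemFormal}
After shrinking a bounded arc, there are a quotient $C$ of a ring $\CC[[t_1,\dots,t_r]]$ and local homomorphisms $\iota_q:C\to\widehat A_q$ and $\pi_q:\widehat A_q\to C$ such that
\[ \pi_q\iota_q=1,\qquad \widehat f_{pq}=\iota_q\pi_p\quad(p<q), \]
and such that the tuple $x_q=\iota_q(t)$ has its entries in $A_q$.
\end{lemma}

\begin{proof}
Let $f_{ab}$ have the largest rank, say $r$. For $a\leq p<q\leq b$ the map $f_{ab}$ factors through $f_{pq}$, so $f_{pq}$ also has rank $r$. Choose an $r$-tuple $x$ in $\mm_a$ whose image in $\mm_b/\mm_b^2$ is linearly independent. Shrink to $(a,b)$ and put $x_q=f_{aq}(x)$. Then, for $p<q$, the tuple $x_q$ gives a basis of the image of $\mm_p/\mm_p^2\to\mm_q/\mm_q^2$.

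Let $N_q\subseteq\mm_q$ be the set of polynomials in $x_q$ without constant term. We claim that
\[ f_{pq}(\mm_p)\subseteq N_q+\mm_q^c\qquad\text{for all }p<q\text{ and all }c\geq2. \]
We have just proved this for $c=2$. Assume it for $c$ and choose $s$ with $p<s<q$. Then
\[ f_{pq}(\mm_p)\subseteq f_{sq}(N_s+\mm_s^2)\subseteq N_q+(N_q+\mm_q^c)^2\subseteq N_q+\mm_q^{c+1}, \]
where the square denotes sums of products. This proves the claim.

Let $\alpha_q:\CC[[t]]\to\widehat A_q$ send $t$ to $x_q$. Its image is closed, because $\alpha_q$ is a continuous linear map between linearly compact vector spaces. By the claim, this image contains that of $\widehat f_{pq}$.

Since $\widehat f_{pq}\alpha_p=\alpha_q$, the kernels of the $\alpha_q$ increase with $q$. After shrinking they all equal one ideal $J$. Put $C=\CC[[t]]/J$ and let $\iota_q:C\to\widehat A_q$ be the induced injection. The map $\pi_p=\iota_q^{-1}\widehat f_{pq}$ does not depend on $q>p$, and the stated equations hold.
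\end{proof}

The next two lemmas remove the completions. Both keep the notation of Lemma~\ref{LemFormal}.

For the first we use Artin approximation (Theorem~1.2 in \cite{Artin68} and Theorem~1.10 in \cite{Artin69}). Let $A$ be an analytic algebra, or the henselization of a local ring of a $\CC$-scheme of finite type. If a finite system of analytic, respectively polynomial, equations over $A$ has a solution in $\widehat A$, then it has a solution in $A$ that agrees with the given one modulo the maximal ideal.

\begin{lemma}\label{LemArtin}
In the henselian and analytic cases, for all $p<q$ there is a homomorphism $g:A_q\to A_p$ with $g(x_q)=x_p$.
\end{lemma}

\begin{proof}
Present $A_q$ as $\CC\{z\}/(P_1,\dots,P_k)$, or as the henselization at the origin of $\CC[z]/(P_1,\dots,P_k)$, in such a way that $(z_1,\dots,z_r)$ represents $x_q$. To give $g$ is to solve in $\mm_p$ the equations
\[ P_1(z)=\dots=P_k(z)=0,\qquad (z_1,\dots,z_r)=x_p. \]
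The homomorphism $\iota_p\pi_q$ gives a solution in $\widehat\mm_p$, so Artin approximation applies.
\end{proof}

Approximation is not available for Zariski local rings, so we use the arc once more.

\begin{lemma}\label{LemZariski}
In the Zariski case, the conclusion of Lemma~\ref{LemArtin} holds after a further shrinking.
\end{lemma}

\begin{proof}
Let $B_q=\pi_q(A_q)\subseteq C$. This is a local algebra. For $p<q$ we have $\pi_q\widehat f_{pq}=\pi_p$, so $B_p\subseteq B_q$. Fix $b\in T$ and consider only indices below $b$. The ring $B_b\otimes_\CC B_b$ is a localization of a finitely generated algebra, so it is Noetherian. The ideal generated by the elements $u\otimes1-1\otimes u$ with $u\in B_q$ increases with $q$. After shrinking it is constant, and then:
\begin{itemize}
\item[$(\dagger)$] two $\CC$-algebra homomorphisms out of $B_b$ that agree on $B_p$ for one $p\in T$ agree on $B_q$ for all $q\in T$.
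\end{itemize}

We show that $C$ is the completion of each $B_q$. Let $\kappa:B_q\to\widehat B_q$ be the canonical map. The map $\pi_q$ factors as
\[ \widehat A_q\xrightarrow{\ \rho\ }\widehat B_q\xrightarrow{\ \beta\ }C, \]
where $\beta\kappa$ is the inclusion. Put $\gamma=\rho\iota_q$, so that $\beta\gamma=1$. Choose $p<q$. For $u=\pi_p(a)$ with $a\in A_p$ we have
\[ \gamma(u)=\rho(f_{pq}a)=\kappa(\pi_qf_{pq}a)=\kappa(u). \]
Thus the two homomorphisms
\[ B_b\to B_b\otimes_{B_q}\widehat B_q,\qquad u\mapsto u\otimes1,\qquad u\mapsto1\otimes\gamma(u) \]
agree on $B_p$. By $(\dagger)$ they agree on $B_q$. As $\kappa$ is flat, the map $\widehat B_q\to B_b\otimes_{B_q}\widehat B_q$ is injective. So $\gamma$ and $\kappa$ agree on $B_q$; that is, $\gamma\beta\kappa=\kappa$. By continuity $\gamma\beta=1$, so $\beta$ is an isomorphism.

It follows that each inclusion $B_p\to C$ is faithfully flat. So $B_p$ is the equalizer of the two maps $C\to C\otimes_{B_p}C$. By $(\dagger)$ this equalizer contains every $B_q$. Hence all the $B_q$ with $q\in T$ are equal. Finally, given $p<q$, choose $s<p$. Then
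\[ \iota_p\pi_q(A_q)=\iota_p\pi_s(A_s)=f_{sp}(A_s)\subseteq A_p, \]
so $\iota_p\pi_q$ restricts to the required $g$.
\end{proof}

\begin{proposition}\label{PropArc}
In every bounded arc there are indices $p<q$ and a retract $B$ of $A_p$ such that $f_{pq}$ factors through $B$, and the identity of $B$ factors through $f_{pq}$.
\end{proposition}

\begin{proof}
Take $f=f_{pq}$ and $g$ as in the previous lemmas. Since $g(x_q)=x_p$, we have $\widehat g\iota_q=\iota_p$. So
\[ \widehat f\,\widehat g\,\widehat f=\iota_q\pi_p\,\widehat g\,\iota_q\pi_p=\iota_q\pi_p=\widehat f, \]
and hence $fgf=f$. Then $gf$ is an idempotent endomorphism of $A_p$. Its image $B\cong A_p/\ker(gf)$ is a local algebra with the required properties.
\end{proof}

\section{Levels of finite rank are rigid}
\label{SecRigid}

The {\em rank} of a map germ is the rank of its tangent map at the base point. Thus the rank of an identity is the embedding dimension. The {\em rank} of a level is the supremum of the ranks of the members of its ideal.

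For example, let $X$ be a scheme in the site of $\Zar$ or $\Et$. By Lemma~\ref{LemSkeletal}, the germs of the identity of $X$ generate the ideal of the least level for which $X$ is skeletal. That level has finite rank, and so has every level below it.

\begin{theorem}[Classification of the levels of finite rank]\label{ThmRigid}
In each of the five complex toposes, every level of finite rank is rigid. So the levels of rank at most $n$ correspond, as an ordered set, to the admissible classes $\calK$ of germs of embedding dimension at most $n$. The level corresponding to $\calK$ is the topos of sheaves on $\calC_\calK$.
\end{theorem}

\begin{proof}
Let $h$ be in the ideal $\calI$ of such a level. Write $h$ as a composite of two members of $\calI$, do the same with each factor, and continue. On local algebras this gives a diagram indexed by the dyadic rationals in $[0,1]$. Each $f_{pq}$ with $p<q$ is dual to a member of $\calI$, and $f_{01}$ is dual to $h$.

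The part indexed by $(0,1)$ is a bounded arc, so Proposition~\ref{PropArc} provides a local algebra $B$. For $\Ets$ and $\Ans$, the algebra $B$ is regular because it is a retract of a regular one. In every case, then, $B$ is dual to an object of $\calG$. The identity of this object lies in $\calI$, and $h$ factors through it. So the level is rigid. The remaining statements follow from Proposition~\ref{PropIdeals} and Lemma~\ref{LemRigid}.
\end{proof}

Admissible classes are closed under unions and finite intersections. So the levels of rank at most $n$ are the open sets of a topological space whose points are the isomorphism classes of singularities of embedding dimension at most $n$.

A bound on Krull dimension cannot replace the bound on the rank.

\begin{proposition}\label{PropToric}
Each of $\Zar$, $\Et$ and $\An$ has a non-rigid level whose ideal is generated by germs of maps between normal surfaces.
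\end{proposition}

\begin{proof}
For rational $q\geq2$, let $X_q$ be the normal toric surface whose coordinate ring is spanned by the monomials $x^ay^b$ with $0\leq b\leq qa$. It is non-singular away from its vertex. For $p<q$, the inclusion of rings gives a map $X_q\to X_p$. The germs of these maps generate an open idempotent ideal. The germ at the vertex has rank at least $3$, because $x$, $xy$ and $xy^2$ remain independent modulo the square of the maximal ideal.

Suppose that the identity of a germ $\eta$ factors through the germ of $X_q\to X_p$ at a point $z$. If $z$ is not the vertex, then $\eta$ has embedding dimension at most $2$. If $z$ is the vertex, then the completed local ring of $\eta$ is a retract of a two-dimensional normal domain, and so is itself a normal domain. Suppose that it has dimension $2$. The completed local rings of $X_p$ and $X_q$ at the vertices both surject onto it, and both surjections must then be isomorphisms. So the inclusion between these two rings is an isomorphism, which is false. Hence the dimension is at most $1$ and $\eta$ is non-singular.

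Thus every identity in the ideal has rank at most $2$, and these identities cannot generate it.
\end{proof}

The theorem is also false in differential geometry.

\begin{proposition}\label{PropTripod}
The topos $\Dif$ has a non-rigid level of rank $1$ strictly between $[1]$ and $[2]$.
\end{proposition}

\begin{proof}
Take distinct unit vectors $w_1,w_2,w_3$ in $\RR^2$ and smooth functions $\chi_j:S^1\to[0,1]$ with disjoint supports and $\chi_j(w_j)=1$. For $a>1$ let $\psi_a(t)=\exp(-|\log t|^a)$ on $(0,1/e)$. This function is flat at $0$, and it satisfies $\psi_a(t)<t$ and $\psi_a\psi_b=\psi_{ab}$. So
\[ r_a(x)=\psi_a(|x|)\sum_j\chi_j(x/|x|)\,w_j,\qquad r_a(0)=0, \]
defines a smooth self-map of the open disc of radius $1/e$. Its image lies in the tripod spanned by the $w_j$, and $r_a(tw_j)=\psi_a(t)w_j$. Hence $r_ar_br_c=r_{ab}r_c$.

Consider the open ideal generated by the germs of the maps $r_ar_c$. It is idempotent because $r_{a^3}r_c=(r_ar_a)(r_ar_c)$. Its level has rank $1$ and lies between $[1]$ and $[2]$. The map $r_ar_c$ is injective on the tripod. If its germ at $0$ factored through a manifold of dimension at most $1$, a small tripod would inject continuously into $\RR$, which is impossible. So the level is not $[1]$, the only rigid level of rank $1$.
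\end{proof}

\section{Levels and classical dimension}
\label{SecDimension}

From now on we exclude $\Zar$. In the remaining sites the inverse function theorem holds in $\calG$. In particular, every non-singular germ is isomorphic to some $(R^n,0)$.

\begin{lemma}\label{LemRank}
Let $l$ be a level, with ideal $\calI$, that is not above $[m]$, where $m$ is finite.
\begin{enumerate}
\item Every member of $\calI$ between non-singular germs has rank less than $m$.
\item If all the germs of $h:X\to R^m$ lie in $\calI$, then the image of $h$ on points has Lebesgue measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A map germ $(R^a,0)\to(R^b,0)$ of rank at least $m$ can be composed with linear maps to give an automorphism of $(R^m,0)$. If it lay in $\calI$, then $l$ would be above $[m]$. For the second item, write the set of points of $X$ as a countable union of non-singular locally closed subspaces. On each of them $h$ has rank less than $m$ everywhere, so Sard's theorem applies.
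\end{proof}

\begin{theorem}[The levels are the classical dimensions]\label{ThmChain}
The levels of $\Ans$, and those of $\Ets$, are exactly
\[ [-\infty]<[0]<[1]<[2]<\dots<[\infty]. \]
\end{theorem}

\begin{proof}
By Lemma~\ref{LemRank}, a level of infinite rank is above every $[m]$. Its ideal then contains all identities, so it is the whole topos $[\infty]$. A level of finite rank is rigid by Theorem~\ref{ThmRigid}. As $(R^k,0)$ is a retract of $(R^n,0)$ exactly when $k\leq n$, the rigid levels are those listed, and they are distinct.
\end{proof}

We return to the full \'etale topos $\Et$. The germs of Krull dimension at most $n$ form an admissible class, and we denote its level by $[n+\epsilon]$. Thus $[\infty+\epsilon]$ is the whole topos. The next result applies to all levels, rigid or not.

\begin{theorem}[Every level has an integral part]\label{ThmKrull}
For each level $l$ of $\Et$ and each natural number $n$, exactly one of
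\[ l\leq[n+\epsilon]\qquad\text{and}\qquad[n+1]\leq l \]
holds. Hence each non-degenerate level satisfies $[n]\leq l\leq[n+\epsilon]$ for a unique $n$ with $0\leq n\leq\infty$.
\end{theorem}

\begin{proof}
The two conditions exclude each other because $R^{n+1}$ is not $[n+\epsilon]$-skeletal. Suppose that $l$ is not above $[n+1]$. By openness, each member of its ideal is represented by a map $f:X\to Y$ of affine schemes whose germs all lie in the ideal. Let $Y'$ be the scheme-theoretic image of $f$. If $\dim Y'>n$, then the composite of $f$ with some map $Y\to R^{n+1}$ is dominant, contrary to Lemma~\ref{LemRank}. So $f$ factors through a scheme of dimension at most $n$, and $l\leq[n+\epsilon]$. For the last statement take $n=\sup\{k\mid[k]\leq l\}$.
\end{proof}

The notation agrees with that of \cite{MM}. By Lemma~4.3 and Definition~4.4 there, level~$\epsilon$ is the largest level above $[0]$ with the following property: for each set $S$, the sheaf of locally constant $S$-valued functions is dense in the sheaf of all $S$-valued functions on points. By \eqref{EqSigma}, this property says that every member of the ideal is constant on the points of some neighbourhood. These are the map germs that factor through a germ of dimension $0$. So level~$\epsilon$ of $\Et$ is $[0+\epsilon]$.

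\begin{corollary}[Krull dimension from level $\epsilon$]\label{CorKrull}
In $\Et$ the following hold.
\begin{enumerate}
\item The least level that is not below level $\epsilon$ is $[1]$.
\item The least level for which all products of $n$ $[1]$-skeletal objects are skeletal is $[n]$.
\item A scheme has Krull dimension at most $n$ if and only if it is skeletal for the largest level that is not above $[n+1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items 1 and 3 follow from Theorem~\ref{ThmKrull} and Lemma~\ref{LemSkeletal}. Products preserve colimits in each variable, so the products in item~2 are $[n]$-skeletal by Lemma~\ref{LemRigid}. One of them is $R^n$, which is skeletal only for levels above $[n]$.
\end{proof}

\section{The complex line modulo powers}
\label{SecComplex}

In this section $\calE$ is one of $\Et$, $\Ets$, $\An$ and $\Ans$. We construct a single $[1]$-skeletal object that is not a sheaf for any level of finite dimension. We need a sequence of points that escapes from every figure of lower dimension.

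In the analytic case we use the following facts on subanalytic sets \cite{BM,DM}. Analytic images of compact semianalytic sets are subanalytic. The frontier of a non-empty subanalytic set has smaller dimension than the set. Finally, {\L}ojasiewicz's inequality says that if $u$ and $v$ are non-negative continuous subanalytic functions with the same zeros on a compact subanalytic set, then $u\geq cv^N$ for some $c,N>0$.

\begin{lemma}\label{LemSequence}
For each $m\geq1$ there are distinct points $y_1,y_2,\dots$ of $R^m$ with the following properties.
\begin{enumerate}
\item The image of any neighbourhood of the origin contains all but finitely many $y_i$.
\item Let $X$ be a possibly singular scheme of finite type or analytic space, and let $h:X\to R^m$ have image of measure zero. Then each point of $X$ lies in an open set whose image contains only finitely many $y_i$.
\end{enumerate}
\end{lemma}

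\begin{proof}
In the algebraic case, choose all the coordinates of all the $y_i$ algebraically independent over $\mathbb Q$. Suppose that a non-zero polynomial with $k$ coefficients vanishes at $N$ of these points. Counting transcendence degrees gives $Nm\leq k+N(m-1)$, so $N\leq k$. Thus a proper closed subset contains only finitely many $y_i$. Both items follow, since a constructible set of measure zero is not Zariski dense.

In the analytic case, identify $\CC^m$ with $\RR^d$ for $d=2m$, and put
\[ y_i=(t_{i,1},\dots,t_{i,d}),\qquad t_{i,j}=2^{-i^j}. \]
Then $t_{i,j+1}=t_{i,j}^{\,i}$, and item~1 is clear. Every point of $X$ has a compact neighbourhood whose image is subanalytic of dimension less than $d$. So it suffices to prove the following statement for every $d\geq1$: if $K\subseteq\RR^d$ is compact and subanalytic, and $\dim K<d$, then
\[ \dist(y_i,K)\geq t_{i,d}\quad\text{for all large }i. \]

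For $d=1$ the set $K$ is finite and the statement is clear. Let $d>1$ and let $K^+$ be the closure of $K\cap\{t_d>0\}$. Points with $t_d\leq0$ are at distance at least $t_{i,d}$ from $y_i$. So it is enough to treat $K^+$, and we may assume that $0\in K^+$. Let $H=\{t_d=0\}$ and $K'=K^+\cap H$. The set $K'$ lies in the frontier of $K\cap\{t_d>0\}$, so $\dim K'<d-1$. Let $y_i'$ be the projection of $y_i$ to $H$. By induction, $\dist(y_i',K')\geq t_{i,d-1}$ for large $i$. On the closed unit ball of $H$, {\L}ojasiewicz's inequality gives $\dist(-,K^+)\geq c\dist(-,K')^N$. Therefore
\[ \dist(y_i,K^+)\geq c\,t_{i,d-1}^N-t_{i,d}\geq t_{i,d} \]
for large $i$.
\end{proof}

Let $E$ be the pushout of
\[ 1\longleftarrow\coprod_{k\geq2}R\longrightarrow R, \]
where the $k$-th component of the right-hand map is $t\mapsto t^k$. It is $[1]$-skeletal by Lemma~\ref{LemRigid}. The stalk $E_\xi$ is obtained from the local ring $R_\xi$ by identifying all $k$-th powers, for $k\geq2$, to one element $*$. In particular, zero and all the units are sent to $*$.

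\begin{proposition}\label{PropComplex}
If $E$ is an $l$-sheaf for a level $l$, then $l$ is above $[\infty]$.
\end{proposition}

\begin{proof}
Suppose that $E$ is an $l$-sheaf and that $l$ is not above $[m]$ for some finite $m$. We may assume that $m\geq2$. Choose distinct primes $q_1,\dots,q_m$ with product $Q$, and put
\[ \mu=x_1^{Q/q_1}\cdots x_m^{Q/q_m}. \]
The exponents have no common factor, so the germ of $\mu$ at the origin is not a $k$-th power for any $k\geq2$. At a point where $x_j\neq0$, it is a $q_j$-th power. Take the points $y_i$ of Lemma~\ref{LemSequence}, and let $e_i:R^m\to E$ be the class of $\mu(x-y_i)$. Then $e_i$ equals $*$ away from $y_i$, but its germ at $y_i$ is not $*$.

Let $V_i\subseteq\sigma R^m$ be the subsheaf of those maps $X\to R^m$ in $\sigma R^m$ that miss every $y_j$ with $j\neq i$. By Lemmas~\ref{LemRank} and~\ref{LemSequence}, a section of $\sigma R^m$ locally meets only finitely many $y_j$. Since points are closed, it locally meets at most one. So $\sigma R^m$ is the union of the $V_i$. For $i\neq j$, both $e_i$ and $e_j$ equal $*$ on $V_i\cap V_j$. The restrictions $e_i|_{V_i}$ therefore glue to a map $\sigma R^m\to E$. As $E$ is an $l$-sheaf, this map extends to some $e:R^m\to E$.

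We claim that the germ of $e$ at $y_i$ is not $*$. Otherwise $e=*$ on an open set $O$ containing $y_i$. Let $g$ be an element of a stalk of $\sigma O$. If its value is $y_i$, then $g$ lies in the stalk of $V_i$, so $e_ig=eg=*$. If its value is not $y_i$, then again $e_ig=*$. Thus $e_i=*$ on $\sigma O$, and hence on $O$. This contradiction proves the claim.

On some connected neighbourhood $U$ of the origin, $e$ is the class of a function $\phi$. Units are sent to $*$, so by the claim $\phi$ vanishes at every point of $U$ lying over some $y_i$. Such points exist, and zero is sent to $*$, so $\phi\neq0$. The zero locus of $\phi$ therefore has image of measure zero in $R^m$. By item~2 of Lemma~\ref{LemSequence}, after replacing $U$ by a smaller neighbourhood, this image contains only finitely many $y_i$. But it contains every $y_i$ in the image of $U$, which contradicts item~1.
\end{proof}

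\section{The Aufhebung of the level of curves is the whole topos}
\label{SecAufhebung}

The argument of Section~\ref{SecComplex} does not apply to $\Dif$, because every convergent sequence has a subsequence that lies on a compact piece of a smooth curve. Instead we use a sequence that no map of low rank can follow completely.

We rely on Yomdin's quantitative Sard theorem \cite{Yomdin}; see also \cite{Burguet}. For a $C^r$ map from a closed ball in $\RR^n$ to $\RR^m$, and for $N\leq n$, the set of values at points of rank at most $N$ has upper box dimension at most $N+(n-N)/r$. So if a $C^\infty$ map has rank at most $N$ everywhere, the image of a closed ball has upper box dimension at most $N$.

\begin{lemma}\label{LemBalls}
Let $N\geq0$ and $k>2N$ be integers, and put $\rho(y)=|y|^{-k}$ on $\RR^{k+1}\setminus\{0\}$. There are a cofinite set $I$ of positive integers and points $y_i$, for $i\in I$, with $\rho(y_i)=i$, such that the closed balls $D_i$ of centre $y_i$ and radius $i^{-3}$ have the following properties.
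\begin{enumerate}
\item $|\rho-i|<1/8$ on $D_i$.
\item If a smooth map into $\RR^{k+1}$ has rank at most $N$ everywhere, then the image of any closed ball misses infinitely many $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a constant $c>0$ such that, for each $j$, the unit $k$-sphere contains $2^j$ points at mutual distances at least $c2^{-j/k}$. Use them as the directions of the $y_i$ with $2^j\leq i<2^{j+1}$, and let $|y_i|=i^{-1/k}$. These $2^j$ points $y_i$ are at mutual distances at least $\delta_j=(c/2)2^{-2j/k}$.

On $D_i$ the gradient of $\rho$ is $O(i^2)$, so item~1 holds once finitely many indices are discarded. If a set meets all but finitely many $D_i$, then for large $j$ it contains $2^j$ points at mutual distances at least $\delta_j/2$. Its upper box dimension is then at least $k/2>N$. Item~2 follows from Yomdin's theorem.
\end{proof}

\begin{proposition}\label{PropSmooth}
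For every level $l\neq[\infty]$ of $\Dif$ there is a $[1]$-skeletal object that is not an $l$-sheaf.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemRank} the rank of $l$ is bounded by some $N\geq0$. Take the data of Lemma~\ref{LemBalls}, and choose two auxiliary functions.
\begin{itemize}
\item Let $\kappa:\RR\to\RR$ be a smooth increasing homeomorphism that is the identity outside $[-1/4,1/4]$ and satisfies $\kappa(0)=\kappa'(0)=0$. For $A\subseteq I$, let $\kappa_A(s)=i+\kappa(s-i)$ if $|s-i|\leq1/4$ for some $i\in A$, and let $\kappa_A(s)=s$ otherwise.
\item Let $\beta$ be a smooth function supported in the unit ball of $\RR^{k+1}$, with $|\beta|\leq1/8$, $\beta(0)=0$ and $d\beta(0)\neq0$. Put $\beta_i(y)=\beta(i^3(y-y_i))$.
\end{itemize}
For $A,B\subseteq I$, for $y\neq0$ and for $t>0$, define
\[ F_A(y)=\kappa_A(\rho(y))+\sum_{i\in A}\beta_i(y),\qquad v_A(y)=\exp(-F_A(y)), \]
\[ u_B(t)=\exp\bigl(-\exp\kappa_B(-\log t)\bigr). \]
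We have $|F_A-\rho|\leq1$, and near the origin each derivative of $F_A$ is bounded by a power of $\rho$. So $v_A$ extends smoothly by $v_A(0)=0$. Similarly, $\exp\kappa_B(-\log t)$ is comparable with $1/t$, and near $0$ each of its derivatives is bounded by a power of $1/t$. So $u_B$ extends smoothly by $0$ for $t\leq0$. Define the smooth function
\[ f=u_\emptyset v_I, \qquad\text{so that } f(y)=\exp(-\exp F_I(y))\text{ for }y\neq0. \]

Let $A=I\setminus B$. Outside all the balls $D_i$ we have $\kappa_BF_A=\kappa_B\kappa_A\rho=F_I$. On a ball $D_i$ with $i\in A$, the functions $F_A$ and $F_I$ agree and take values within $3/8$ of $i$, where $\kappa_B$ is the identity. Hence
\begin{equation}\label{EqFactor}
f=u_Bv_{I\setminus B}\quad\text{outside }\bigcup_{i\in B}D_i.
\end{equation}

Let $E$ be the pushout of $1\leftarrow\coprod_BR\to R$, where $B$ ranges over the infinite subsets of $I$ and the right-hand map has components $u_B$. It is $[1]$-skeletal. Its stalks are those of $R$, with all the function germs of the form $u_Bv$ identified to one element $*$. Let $\bar f:R^{k+1}\to E$ be the class of $f$.

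By openness, an element $h$ of a stalk of $\sigma R^{k+1}$ has a representative of rank at most $N$ everywhere. By Lemma~\ref{LemBalls} and \eqref{EqFactor}, the germ $fh$ factors through $u_B$ for some infinite $B$. So $\bar f=*$ on $\sigma R^{k+1}$.

If $E$ were an $l$-sheaf, we would have $\bar f=*$. Then $f=u_Bv$ near the origin, for some infinite $B$ and some smooth $v$. Take $i\in B$ large. Since $F_I(y_i)=i$ and $u_B$ is injective on the positive reals, $v(y_i)=\exp(-i)$. This is a critical point of $u_B$, so $df(y_i)=0$. But $dF_I(y_i)=d\beta_i(y_i)\neq0$, so $df(y_i)\neq0$, a contradiction.
\end{proof}

\begin{theorem}[The Aufhebung in the toposes of manifolds]\label{ThmAufhebung}
In each of $\Ets$, $\Ans$ and $\Dif$, every level has an Aufhebung. That of $[-\infty]$ is $[0]$, that of $[0]$ is $[1]$, and that of any other level is the whole topos.
\end{theorem}

\begin{proof}
We use Lemma~\ref{LemSkeletal} to recognize sheaves. The only $[-\infty]$-skeletal object is the initial one. It is not a $[-\infty]$-sheaf. It is a $[0]$-sheaf because every non-empty model has a point. This gives the first value.

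Next, every level other than $[-\infty]$ and $[0]$ is above $[1]$. Indeed, its ideal contains a non-constant map germ. By openness it then contains one of positive rank, and Lemma~\ref{LemRank} applies.

The $[0]$-skeletal objects are the sheaves $\Delta S$ of locally constant functions with values in a set $S$. For level $[0]$, a map $\sigma R\to\Delta2$ is an arbitrary function on the points of $R$, so $\Delta2$ is not a $[0]$-sheaf. For level $[1]$, a map $\sigma X\to\Delta S$ is determined by a function on the points of $X$ that is locally constant along every map from a non-singular curve. Any two points in a component of $X$ are joined by a chain of images of connected non-singular curves. So the function is locally constant, and the map extends uniquely to $X$. Thus $[1]$ is way-above $[0]$, and by the previous paragraph it is the least such level.

Finally, let $l\geq[1]$. By Lemmas~\ref{LemSkeletal} and~\ref{LemRigid}, every $[1]$-skeletal object is $l$-skeletal. By Propositions~\ref{PropComplex} and~\ref{PropSmooth}, the only level way-above $l$ is the whole topos.
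\end{proof}

So in the toposes of complex manifolds and of smooth varieties, the identification of dimensions with levels is exact, but the Aufhebung produces no finite dimension beyond one.

Two questions about the toposes with singularities are not settled here. Proposition~\ref{PropToric} shows that classes of germs do not account for all the levels of infinite rank, and we have no classification of those levels beyond Proposition~\ref{PropIdeals} and Theorem~\ref{ThmKrull}. Also, Proposition~\ref{PropComplex} shows that every level of $\Et$ or $\An$ way-above $[1]$ is above $[\infty]$, but we do not know whether there is a least such level.

\end{document}
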